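\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\f}[1]{\mathrm{F}_{#1}}
\newcommand{\fp}[1]{\mathrm{FP}_{#1}}
\newcommand{\ff}[1]{\calF\text{-}\mathrm{F}_{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Brown's criterion for arbitrary families of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group and $\calF$ a family of subgroups. Mart\'inez-Pedroza and S\'anchez Salda\~na characterized property $\ff{n}$ by the essential connectivity of a filtered $G$-complex, under an extra assumption on the vertices of the complex or on the family. We prove the criterion with neither assumption. We also weaken the conditions on cell stabilizers; for the trivial family this strengthens a recent combination theorem of Li and S\'anchez Salda\~na. Examples show that essential connectivity must be required from degree $-1$ on, and uniformly over the family in each degree. Two questions of Mart\'inez-Pedroza and S\'anchez Salda\~na are answered in the negative.
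\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a discrete group. A \emph{family} $\calF$ is a non-empty set of subgroups of $G$ that contains all conjugates and all subgroups of its members. It is \emph{finitely generated} if it consists of the subgroups of the conjugates of finitely many groups. In a $G$-CW-complex, the stabilizer $G_\sigma$ of a cell $\sigma$ is required to fix $\sigma$ pointwise. We call the complex \emph{$G$-finite} if it has finitely many orbits of cells, and an \emph{$\calF$-complex} if all its stabilizers lie in $\calF$.

An $\calF$-complex $E$ with $E^H$ contractible for every $H\in\calF$ is a \emph{model for $E_\calF G$}. If some model has $G$-finite $n$-skeleton, then $G$ is \emph{of type $\ff{n}$}. For $K\leq G$ we write $\calF\cap K$ for the set of members of $\calF$ contained in $K$, and we say that $K$ is of type $\ff{n}$ if it is of type $(\calF\cap K)$-$\f{n}$. The trivial family gives the usual property $\f{n}$.

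Brown's criterion \cite{Br87} detects the finiteness properties of a group in a filtration of a complex on which it acts. Fluch and Witzel \cite{FW13} extended its homological form to all families. A homotopical form for families was proved by Mart\'inez-Pedroza and S\'anchez Salda\~na \cite{MS20}, who adapted an argument of Dru\c tu and Kapovich \cite{DK18}. To conclude that $G$ is of type $\ff{n}$ they need one of two extra hypotheses. Either the whole complex has $G$-finite $0$-skeleton \cite[Theorem~1.2]{MS20}, or $\calF$ is generated by finitely many maximal elements and satisfies the ascending chain condition \cite[Theorem~1.3]{MS20}. They point out that the homological theorem needs no assumption on the $0$-skeleton \cite[Remark~4.3]{MS20}. Our first result is the full homotopical analogue of the theorem of Fluch and Witzel.

Let $n\geq 0$. We use the conventions that $S^{-1}=\emptyset$ and that $(-1)$-connected means non-empty. A $G$-CW-complex $X$ is \emph{$\calF$-$n$-good} if
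\begin{enumerate}
\item $X^H$ is $(n-1)$-connected for every $H\in\calF$, and
\item $G_\sigma$ is of type $\ff{n-p}$ for every cell $\sigma$ of dimension $p\leq n$.
\end{enumerate}
A \emph{filtration of finite $n$-type} is an increasing system $\{X_\alpha\}_{\alpha\in I}$ of $G$-subcomplexes, indexed by a directed set, with union $X$ and with each $X_\alpha^{(n)}$ being $G$-finite. For $k\geq-1$, it is \emph{$\pi_k$-$\calF$-essentially trivial} if for each $\alpha$ there is $\beta\geq\alpha$ such that, for all $H\in\calF$, every map $S^k\to X_\alpha^H$ extends to a map $D^{k+1}\to X_\beta^H$. For $k\geq0$ this is the notion of \cite{MS20}. For $k=-1$ it says that a single $X_\beta$ contains a fixed point of every member of $\calF$; this degree is also part of the criterion in \cite{FW13}.

\begin{theorem}\label{thm:main}
Let $\calF$ be any family of subgroups of a group $G$. Let $X$ be an $\calF$-$n$-good $G$-CW-complex with a filtration $\{X_\alpha\}_{\alpha\in I}$ of finite $n$-type. The following are equivalent:
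\begin{enumerate}
\item $G$ is of type $\ff{n}$.
\item The filtration is $\pi_k$-$\calF$-essentially trivial for $-1\leq k<n$.
\item The family $\calF$ is finitely generated, and the filtration is $\pi_k$-$\calF$-essentially trivial for $0\leq k<n$.
\end{enumerate}
\end{theorem}

Each of the extra hypotheses of \cite{MS20} implies the condition in degree $-1$, so Theorem~\ref{thm:main} contains both results quoted above. That condition cannot be omitted, even for $G=\Z^2$; see Example~\ref{ex:Z2}.

The hypothesis on stabilizers can be weakened as well. Given $K\leq L\leq G$, we say that $K$ is \emph{of type $\ff{m}$ in $L$} if a model for $E_{\calF\cap K}K$ admits a $K$-map to an $L$-CW-complex with stabilizers in $\calF\cap L$ and with $L$-finite $m$-skeleton. This holds whenever some group $M$ with $K\leq M\leq L$ is of type $\ff{m}$, as the complex $L\times_M E_{\calF\cap M}M$ shows. For a cell $\sigma$, let $G_{\partial\sigma}$ be the pointwise stabilizer of the image of its attaching map. Thus $G_\sigma\leq G_{\partial\sigma}$, and $G_{\partial\sigma}=G$ if $\sigma$ is a vertex.

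\begin{theorem}\label{thm:stabilizers}
Let $X$ be a $G$-CW-complex with a filtration $\{X_\alpha\}_{\alpha\in I}$ of finite $n$-type.
\begin{enumerate}
\item[(a)] Suppose that $G_\sigma$ is of type $\ff{n-p}$ in $G_{\partial\sigma}$ for every cell $\sigma$ of dimension $p\leq n$. If the filtration is $\pi_k$-$\calF$-essentially trivial for $-1\leq k<n$, then $G$ is of type $\ff{n}$.
\item[(b)] Suppose that $X^H$ is $(n-1)$-connected for every $H\in\calF$, and that $G_\sigma$ is of type $\ff{n-p-1}$ for every cell $\sigma$ of dimension $p<n$. If $G$ is of type $\ff{n}$, then the filtration is $\pi_k$-$\calF$-essentially trivial for $-1\leq k<n$.
\end{enumerate}
\end{theorem}

The condition on vertices in (a) is necessary for the conclusion. The indices $n-p$ and $n-p-1$, when positive, cannot be lowered for any single value of $p$; see Section~\ref{sec:indices}.

Both theorems rest on the following statement, in which no connectivity is asked of the $G$-finite complex. For the trivial family its first assertion is essentially due to Wall \cite[Theorem~A]{Wa65}; for the related equivariant finiteness obstruction see \cite[\S14]{Lu89}.

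\begin{theorem}\label{thm:domination}
The group $G$ is of type $\ff{n}$ if and only if the $n$-skeleton of a model for $E_\calF G$ admits a $G$-map to a $G$-finite $\calF$-complex $Y$. In that case, if $Y$ has $c_i$ orbits of $i$-cells, there is a model for $E_\calF G$ with $c_0+\dots+c_k$ orbits of $k$-cells for each $k\leq n$.
\end{theorem}

Theorem~\ref{thm:stabilizers} gives new information already for the trivial family.

\begin{corollary}\label{cor:combination}
Let $X$ be an $(n-1)$-connected $G$-CW-complex with $G$-finite $n$-skeleton. Suppose that for every cell $\sigma$ of dimension $p<n$ the inclusion $G_\sigma\to G_{\partial\sigma}$ factors through a group of type $\f{n-p}$. Then $G$ is of type $\f{n}$.
\end{corollary}

\begin{proof}
Suppose an inclusion $K\to L$ factors as $K\to M\to L$, and $EM$ has $M$-finite $m$-skeleton. Then $EK\to EM\to L\times_M EM$ is a $K$-map to a free $L$-complex with $L$-finite $m$-skeleton. Hence $K$ is of type $\f{m}$ in $L$. Since every group is of type $\f{0}$, Theorem~\ref{thm:stabilizers}(a) applies to the constant filtration.
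\end{proof}

Li and S\'anchez Salda\~na \cite[Theorem~1.4]{LS26} prove this under two further assumptions: vertex stabilizers are of type $\f{n-1}$, and for $p\geq1$ the stabilizers of $p$-cells are themselves of type $\f{n-p}$. The idea of factoring through a group with better finiteness properties comes from their work and that of Kuckuck \cite{Ku14}. They show that for edges it is not enough to factor the inclusion into $G$ \cite[Example~3.4]{LS26}; this is the reason for using $G_{\partial\sigma}$.

The next corollary applies, for instance, to the families of finite, virtually cyclic and amenable subgroups.

\begin{corollary}
Let $r\colon G\to Q$ be a retraction onto a subgroup, and suppose that $r(H)\in\calF$ for all $H\in\calF$. If $G$ is of type $\ff{n}$, then so is $Q$.
\end{corollary}

\begin{proof}
Let $E$ be a model for $E_\calF G$ with $G$-finite $n$-skeleton. It is also a model for $E_{\calF\cap Q}Q$. The quotient $E^{(n)}/\ker r$ is a $Q$-finite complex with stabilizers $r(G_\sigma)\in\calF\cap Q$. Apply Theorem~\ref{thm:domination} to the quotient map.
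\end{proof}

In Theorem~\ref{thm:main}, the index $\beta$ is not allowed to depend on $H$. This uniformity is needed in every degree, even when it holds in all lower degrees.

\begin{theorem}\label{thm:uniform}
For each $m\geq0$ there are a countable free group $G$, a family $\calF$, and a model $X$ for $E_\calF G$ with a filtration $\{X_j\}_{j\in\N}$, of finite $n$-type for all $n$, such that:
\begin{enumerate}
\item every $X_j$ contains the $(m-1)$-skeleton of $X$;
\item for each $H\in\calF$, the complex $X_j^H$ is contractible for all large $j$;
\item $G$ is not of type $\ff{m}$.
\end{enumerate}
\end{theorem}

\subsection*{Organization.} Section~\ref{sec:prelim} collects standard facts and a refinement of the Haefliger construction. In Section~\ref{sec:witnesses} we prove Theorem~\ref{thm:domination}, and in Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:main} and~\ref{thm:stabilizers}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:uniform}, the remaining examples, and answers to the two questions of \cite{MS20}.

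\section{Preliminaries}\label{sec:prelim}

\subsection{Classifying spaces and witnesses}

Following \cite{MS20}, a \emph{witness for $\ff{k}$} is a $G$-finite $\calF$-complex $A$ of dimension at most $k$ such that $A^H$ is $(k-1)$-connected for all $H\in\calF$. We regard the empty complex as a witness for $\ff{-1}$. A $G$-map is an \emph{$\calF$-equivalence} if it induces a homotopy equivalence on $H$-fixed points for every $H\in\calF$.

We use equivariant cellular approximation freely, together with the following standard facts; see \cite[\S2]{Lu89}. Each follows by induction over skeleta, because $G$-maps $G/H\times D^k\to Z$ correspond to maps $D^k\to Z^H$.

\begin{proposition}\label{prop:standard}
Let $A$ be an $\calF$-complex and $Z$ a $G$-CW-complex.
\begin{enumerate}
\item Suppose $Z^H$ is $(k-1)$-connected for all $H\in\calF$. If $\dim A\leq k$, every $G$-map from a possibly empty $G$-subcomplex of $A$ to $Z$ extends over $A$. If $\dim A<k$, any two $G$-maps $A\to Z$ are $G$-homotopic.
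\item If $Z'\to Z$ is an $\calF$-equivalence, every $G$-map $A\to Z$ lifts to $Z'$ up to $G$-homotopy.
\item Every witness for $\ff{k}$ is the $k$-skeleton of a model for $E_\calF G$.
\end{enumerate}
\end{proposition}

\subsection{A refinement of the Haefliger construction}

Part (1) below is the construction of Haefliger \cite{Ha92} and L\"uck \cite{Lu00}; see also \cite[\S2.3]{MS20}. We prove it together with part (2).

\begin{proposition}\label{prop:haefliger}
Let $X$ be a $G$-finite $G$-CW-complex and let $m\geq0$.
\begin{enumerate}
\item Suppose $G_\sigma$ is of type $\ff{m-p}$ for every cell $\sigma$ of dimension $p\leq m$. Then there is an $\calF$-equivalence $q\colon\hat X\to X$, where $\hat X$ is an $\calF$-complex with $G$-finite $m$-skeleton.
\item Suppose $G_\sigma$ is of type $\ff{m-p}$ in $G_{\partial\sigma}$ for every cell $\sigma$ of dimension $p\leq m$. Then there are $\calF$-complexes $\hat X$ and $Y$, an $\calF$-equivalence $q\colon\hat X\to X$ and a cellular $G$-map $s\colon\hat X\to Y$, where $Y$ has $G$-finite $m$-skeleton.
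\end{enumerate}
\end{proposition}

\begin{proof}
We prove (2) by induction on the number of orbits of cells, starting with the empty complex. Let $\sigma$ be a cell of maximal dimension $p$, put $K=G_\sigma$, and write
\[ X=X'\cup_\varphi (G/K\times D^p). \]
Let $q'\colon\hat X'\to X'$ and $s'\colon\hat X'\to Y'$ be given by induction, and let $E_K$ be a model for $E_{\calF\cap K}K$.

If $p\leq m$, put $L=G_{\partial\sigma}$ and choose a cellular $K$-map $E_K\to W$, where $W$ is an $L$-CW-complex with stabilizers in $\calF\cap L$ and $L$-finite $(m-p)$-skeleton. If $p>m$, take $L=K$, $W=E_K$ and the identity map. In both cases we obtain a cellular $G$-map of $\calF$-complexes
\[ j\colon U=G\times_K E_K\longrightarrow V=G\times_L W. \]
The projections $u\colon U\to G/K$, $v\colon V\to G/L$ and $\pi\colon G/K\to G/L$ satisfy $vj=\pi u$. For $H\in\calF$, the fiber of $U^H\to (G/K)^H$ over $gK$ is the contractible space $E_K^{g^{-1}Hg}$. So $u$ is an $\calF$-equivalence.

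Since $L$ fixes the boundary of $\sigma$ pointwise, we have $\varphi=\psi\circ(\pi\times\id)$ for a $G$-map $\psi\colon G/L\times S^{p-1}\to X'$. By Proposition~\ref{prop:standard}(2) there is a cellular $G$-map $\lambda\colon V\times S^{p-1}\to\hat X'$ with $q'\lambda\simeq_G\psi\circ(v\times\id)$. Put $\hat\varphi=\lambda\circ(j\times\id)$ and
\[ \hat X=\hat X'\cup_{\hat\varphi}(U\times D^p),\qquad Y=Y'\cup_{s'\lambda}(V\times D^p). \]
These are $\calF$-complexes, and $s'$ and $j\times\id$ together define $s\colon\hat X\to Y$. The new cells of $Y$ are the products of the cells of $V$ with an open $p$-disc. Hence $Y^{(m)}$ is $G$-finite.

We have $q'\hat\varphi\simeq_G\varphi\circ(u\times\id)$. Split $D^p$ into a collar of its boundary and a smaller disc. Extend $q'$ to $q\colon\hat X\to X$ by using this homotopy over the collar, and $u\times\id$ followed by the characteristic map over the smaller disc. On $H$-fixed points, $q$ is a map of homotopy pushouts induced by the homotopy equivalences $(q')^H$ and $u^H\times\id$. By the gluing lemma, $q$ is an $\calF$-equivalence.

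For (1), choose $E_K$ with $K$-finite $(m-p)$-skeleton when $p\leq m$, and take $L=K$, $W=E_K$ and $j=\id$ at every step. Then $Y=\hat X$.
\end{proof}

\section{Finding witnesses for $\ff{n}$}\label{sec:witnesses}

In \cite{MS20}, the witness for $\ff{2}$ is obtained by attaching cells to a term of the filtration, and the argument needs two terms to have the same vertices \cite[Remark~4.1]{MS20}. We keep instead the witness already constructed, and attach to it only the top cells of a mapping cylinder. This is a form of Whitehead's cell trading; compare \cite[Theorem~8.2.1]{Ge08} for free actions. It uses no homology and treats all positive dimensions alike.

\begin{proposition}\label{prop:extend}
Let $k\geq0$ and let $A$ be a witness for $\ff{k-1}$. Let $Y$ be a $G$-finite $\calF$-complex that receives a $G$-map from every $\calF$-complex of dimension at most $k$. Then $A$ is the $(k-1)$-skeleton of a witness $B$ for $\ff{k}$, which has one orbit of $k$-cells for each orbit of $k$-cells of $Y$ and one for each orbit of $(k-1)$-cells of $A$.
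\end{proposition}

\begin{proof}
If $k=0$, every orbit $G/H$ with $H\in\calF$ maps to $Y$. Hence every such $H$ fixes a vertex of $Y$, and we take $B=Y^{(0)}$.

Let $k\geq1$. Choose a model $E$ for $E_\calF G$ with $E^{(k-1)}=A$, and a cellular $G$-map $s\colon E^{(k)}\to Y^{(k)}$. Let $M$ be the mapping cylinder of $s|_A\colon A\to Y^{(k)}$, with $A$ embedded as its free end. Then $M$ is a $G$-finite $\calF$-complex of dimension at most $k$. Its $k$-cells are those of $Y$ and the cells $\tau\times(0,1)$, where $\tau$ is a $(k-1)$-cell of $A$.

For $H\in\calF$, the inclusion $A^H\to M^H$ is null-homotopic. Indeed, it is homotopic along the cylinder to the composition
\[ A^H\hookrightarrow (E^{(k)})^H\xrightarrow{\ s\ }(Y^{(k)})^H\hookrightarrow M^H. \]
The first arrow is null-homotopic because its domain has dimension at most $k-1$ and its target is $(k-1)$-connected.

Each $A^H$ is $(k-2)$-connected. By Proposition~\ref{prop:standard}(1), the identity of $A$ therefore extends to a $G$-map $r\colon M^{(k-1)}\to A$. Let
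\[ B=A\cup_r M. \]
That is, $B$ is obtained by attaching the $k$-cells of $M$ to $A$ along their attaching maps followed by $r$. It is a $G$-finite $\calF$-complex with $B^{(k-1)}=A$ and with the stated $k$-cells.

The inclusion $A\to B$ factors through $M$, so $A^H\to B^H$ is null-homotopic for every $H\in\calF$. Since $A^H$ is non-empty and is the $(k-1)$-skeleton of $B^H$, cellular approximation shows that $B^H$ is $(k-1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
If $G$ is of type $\ff{n}$, take for $Y$ the $G$-finite $n$-skeleton of a model. Conversely, suppose $E^{(n)}$ maps to $Y$ for some model $E$. Every $\calF$-complex of dimension at most $n$ maps to $E^{(n)}$ by Proposition~\ref{prop:standard}(1), and hence to $Y$. Starting with the empty complex, apply Proposition~\ref{prop:extend} for $k=0,\dots,n$. The result is a witness for $\ff{n}$ with $c_0+\dots+c_k$ orbits of $k$-cells. Proposition~\ref{prop:standard}(3) completes it to a model.
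\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:stabilizers}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:stabilizers}}

(a) Choose $\alpha_0$ with $X_{\alpha_0}^H\neq\emptyset$ for all $H\in\calF$. Then choose $\alpha_0\leq\alpha_1\leq\dots\leq\alpha_n$ such that, for $1\leq k\leq n$ and all $H\in\calF$, every map $S^{k-1}\to X_{\alpha_{k-1}}^H$ extends to a map $D^k\to X_{\alpha_k}^H$.

Let $E$ be any model for $E_\calF G$. By the choice of $\alpha_0$ there is a $G$-map $E^{(0)}\to X_{\alpha_0}$. By the choice of $\alpha_k$, every $G$-map $E^{(k-1)}\to X_{\alpha_{k-1}}$ extends over each orbit $G/H\times D^k$ of $k$-cells to give a $G$-map $E^{(k)}\to X_{\alpha_k}$. After $n$ steps and cellular approximation, we have a $G$-map $E^{(n)}\to X_{\alpha_n}^{(n)}$.

Apply Proposition~\ref{prop:haefliger}(2) to $X_{\alpha_n}^{(n)}$ with $m=n$. By Proposition~\ref{prop:standard}(2), our map lifts up to $G$-homotopy to $\hat X$. Composing a cellular lift with $s$ gives a $G$-map from $E^{(n)}$ to the $G$-finite $\calF$-complex $Y^{(n)}$. By Theorem~\ref{thm:domination}, $G$ is of type $\ff{n}$.

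\smallskip
(b) We follow the argument of \cite[\S4.1]{MS20}, keeping track of the finiteness it uses. A compact subset of $X$ meets only finitely many cells. Hence any $G$-map from a $G$-finite complex to $X$ has image in a term of the filtration.

Let $B$ be a witness for $\ff{n}$. By Proposition~\ref{prop:standard}(1) there is a $G$-map $f\colon B\to X$, and its image lies in some $X_\gamma$. Thus $X_\gamma^H\neq\emptyset$ for all $H\in\calF$, which settles $k=-1$.

Now let $n\geq1$ and fix $\alpha$. Proposition~\ref{prop:haefliger}(1), with $m=n-1$, gives an $\calF$-equivalence $q\colon\hat X\to X_\alpha^{(n-1)}$ such that $A=\hat X^{(n-1)}$ is a $G$-finite $\calF$-complex. By Proposition~\ref{prop:standard}(1) there are a $G$-map $g\colon A\to B$ and a $G$-homotopy in $X$ from $q|_A$ to $fg$. Choose $\beta\geq\alpha,\gamma$ such that $X_\beta$ contains the image of this homotopy.

Let $H\in\calF$ and $0\leq k<n$. By cellular approximation in $X_\alpha^H$ and in $\hat X^H$, any map $S^k\to X_\alpha^H$ is homotopic in $X_\alpha^H$ to $q\theta$ for some $\theta\colon S^k\to A^H$. In $X_\beta^H$ it is therefore homotopic to $fg\theta$. This map is null-homotopic in $X_\beta^H$, because $B^H$ is $(n-1)$-connected. \qed

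\subsection{Proof of Theorem~\ref{thm:main}}

An $\calF$-$n$-good complex satisfies the hypotheses on $X$ in both parts of Theorem~\ref{thm:stabilizers}, so (1) and (2) are equivalent. They imply (3), since the stabilizers of orbit representatives of the vertices of a witness generate $\calF$. Finally, suppose that $P_1,\dots,P_l$ generate $\calF$. Some $X_\beta$ contains a fixed point of each $P_i$, and then it contains a fixed point of each member of $\calF$. So (3) implies (2). \qed

\begin{remark}
If $G$ is of type $\ff{k}$ for all $k$, we may apply Proposition~\ref{prop:extend} indefinitely, taking for $Y$ a witness for $\ff{k}$ at step $k$. The union is a model all of whose skeleta are $G$-finite. Hence Theorems~\ref{thm:main} and~\ref{thm:stabilizers} also hold for $n=\infty$.
\end{remark}

\section{Examples and final remarks}\label{sec:examples}

\subsection{Uniformity over the family}

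Every model for $E_\calF G$ is $\calF$-$n$-good for all $n$, since a point is a model for $E_{\calF\cap K}K$ when $K\in\calF$.

\begin{example}\label{ex:Z2}
Let $G=\Z^2$ and let $\calF$ be the family of cyclic subgroups. For each maximal cyclic subgroup $C$, attach to $\R^2$ the mapping cylinder of the projection $\R^2\to\R^2/\R C$. This gives the standard model $X$ for $E_\calF G$; see \cite{LW12}. Filter $X$ by the unions $X_\alpha$ of $\R^2$ with finitely many cylinders. Each $X_\alpha$ is $G$-finite and contractible, and for $H\neq1$ the set $X_\alpha^H$ is a line or is empty. So the filtration is $\pi_k$-$\calF$-essentially trivial for all $k\geq0$. However, $\calF$ is not finitely generated, so $G$ is not of type $\ff{0}$.
\end{example}

We turn to Theorem~\ref{thm:uniform}. Fix $m\geq0$. Choose a coloring $c$ of the $(m+1)$-element subsets of $\Q$ by $\N=\{0,1,\dots\}$ with the following property.
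\begin{enumerate}
\item[(E)] Let $F\subset\Q$ be finite, let $J\subset\Q$ be a non-empty open interval, and let $d$ be a function from the $m$-element subsets of $F$ to $\N$. Then there is $y\in J\setminus F$ with $c(S\cup\{y\})=d(S)$ for all such subsets $S$.
\end{enumerate}
To obtain $c$, note that intervals with rational endpoints suffice, so there are countably many requirements. Meet them one at a time, each with a point $y$ not used before, and give color $0$ to the sets left over.

A \emph{partial isomorphism} is a bijection between finite subsets of $\Q$ that preserves order and colors. By (E), it extends to any further point, with infinitely many choices for the image. The next lemma is a standard back-and-forth construction of a dense free subgroup; compare \cite{Ma86}.

\begin{lemma}\label{lem:free}
There is a countable free group $G$ of order- and color-preserving permutations of $\Q$ such that every partial isomorphism extends to an element of $G$, and every non-trivial element of $G$ has finitely many fixed points.
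\end{lemma}

\begin{proof}
Enumerate $\Q$, and list the partial isomorphisms as $\phi_1,\phi_2,\dots$. We build permutations $g_1,g_2,\dots$ in stages. Begin stage $t$ by setting $g_t=\phi_t$. Then, for each $i\leq t$, extend $g_i$ and $g_i^{-1}$ as partial isomorphisms, one point at a time, until both are defined on the first $t$ rationals. When extending to a point $x$, choose a \emph{fresh} image: one different from $x$ and from all points used so far. In the limit, each $g_i$ is an order- and color-preserving permutation extending $\phi_i$.

Record each assignment $x\mapsto g_ix$ as an edge labeled $i$. Suppose a non-empty cyclically reduced word $w$ in $g_1,\dots,g_t$ fixes $x$. Then $w$ traces a closed path through $x$ that does not backtrack, even cyclically. Consider the edge of this path that was created last. It was not created with a fresh endpoint, since the path would have to backtrack there. So it belongs to some $\phi_i$ with $i\leq t$. Hence the whole path lies in the finite graph present when $g_t$ was set equal to $\phi_t$.

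Thus $w$ has finitely many fixed points, and so do its conjugates. In particular, the $g_i$ freely generate a free group $G$, which has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $G$ from Lemma~\ref{lem:free}, and let $\calF$ consist of the subgroups that fix a point of $\Q$. Let $X$ be the simplicial complex of all non-empty finite subsets of $\Q$. It is a $G$-CW-complex because $G$ preserves the order. Since $X^H$ is the full simplex on $\Q^H$, the complex $X$ is a model for $E_\calF G$.

Let $X_j$ consist of the simplices all of whose $(m+1)$-element subsets have color at most $j$. Then (1) holds. In each dimension only finitely many color patterns occur in $X_j$, and simplices with the same pattern lie in the same orbit. So the skeleta of $X_j$ are $G$-finite.

If $1\neq H\in\calF$, then $X^H$ is a finite simplex, and $X_j^H=X^H$ for large $j$. For $H=1$, property (E) with $d=0$ shows that every finite subcomplex of $X_j$ lies in a cone in $X_j$. Hence $X_j$ is contractible. This proves (2).

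Given $j$, choose an $(m+1)$-element set $S$ of color $j+1$, and let $H$ be its pointwise stabilizer. For $x\notin S$, the identity of $S$ extends to a partial isomorphism that moves $x$. Therefore $\Q^H=S$, and
\[ X_0^H=X_j^H=\partial S\cong S^{m-1}. \]
So the filtration is not $\pi_{m-1}$-$\calF$-essentially trivial, and (3) follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{The conditions on stabilizers}\label{sec:indices}

In this subsection the family is trivial. For $m\geq1$, let $B_m$ be the kernel of the map $(\Z*\Z)^m\to\Z$ that sends all standard generators to $1$. These are the groups of Stallings and Bieri: $B_m$ is of type $\f{m-1}$ but not of type $\fp{m}$; see \cite{BB97}.

\begin{example}
Let $0\leq p<n$, and let $T$ be the Bass--Serre tree of $\Z*\Z$. The group $B_n$ acts cocompactly on the contractible complex $T^p$ through the first $p$ factors. The stabilizers of $p$-cells are isomorphic to $B_{n-p}$, so they are of type $\f{n-p-1}$. All other stabilizers have the form $\Z^i\times(\Z*\Z)^{n-p}$, so they are of type $\f{\infty}$. As $B_n$ is not of type $\f{n}$, the index $n-p$ in Theorem~\ref{thm:stabilizers}(a) cannot be lowered. For $p=1$ this is \cite[Example~3.4]{LS26}.
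\end{example}

\begin{example}
Let $0\leq p<n-1$, and put $m=n-p-1$, $G=(\Z*\Z)^m$ and $K=B_m$. Let $X_0$ be a wedge of $p$-spheres indexed by $G/K$, with base point fixed by $G$. Attach free orbits of cells of dimension greater than $p$ to obtain a contractible complex $X$. Filter $X$ by its $G$-finite $G$-subcomplexes containing $X_0$. One orbit of $p$-cells has stabilizers of type $\f{n-p-2}$, while $G$ and all other stabilizers are of type $\f{\infty}$.

Suppose the filtration were essentially trivial in all degrees below $n$. Extending cell by cell, we would get a cellular $G$-map $f\colon X\to X$ that is the identity on $X_0$ and maps $X^{(n)}$ into some $X_\beta$. The modules $P_i=C_{p+1+i}(X,X_0)$ form a free resolution of $\tilde H_p(X_0)=\Z[G/K]$. The induced chain map $f_*$ lifts the identity, so each cocycle $z$ on $P_i$ is cohomologous to $zf_*$. For $i\leq m$, the image $f_*(P_i)$ lies in a finitely generated submodule. Consequently
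\[ \varinjlim\Ext^i_{\Z G}(\Z[G/K],N_\lambda)=0\qquad(i\leq m) \]
for every directed system of modules with $\varinjlim N_\lambda=0$. By the Bieri--Eckmann criterion \cite[Theorem~1.3]{Bi81}, this means that $\Z[G/K]$ is of type $\fp{m}$. Then so is $K$, a contradiction. Hence the index $n-p-1$ in Theorem~\ref{thm:stabilizers}(b) cannot be lowered.
\end{example}

\subsection{Collapsing a model}

The proof of \cite[Theorem~1.3]{MS20} collapses trees in a given model to obtain a model with $G$-finite $0$-skeleton. Question~3.1 of \cite{MS20} asks whether a suitable quotient exists whenever $G$ is of type $\ff{0}$. We understand the question in the sense of \cite[Proposition~3.2]{MS20}: subcomplexes are collapsed to points, and the quotient is again a model. The answer is then negative, so that method cannot give Theorem~\ref{thm:main}.

Let $G=\Z[1/2]\rtimes\Z$ be the group of maps $x\mapsto 2^ax+b$ of $\Z[1/2]$. Let $\calF$ be the family generated by the translation groups $K_h=2^{-h}\Z$, for $h\in\Z$.

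\begin{proposition}
There is a $G$-finite model for $E_\calF G$. There is also a model $X$ from which no model with $G$-finite $0$-skeleton can be obtained by collapsing to points the members of a $G$-invariant set of pairwise disjoint subcomplexes.
\end{proposition}

\begin{proof}
The vertices of the Bass--Serre tree $T$ of $G$ are the cosets $v=x+K_h$ in $\Z[1/2]$. Such a vertex has stabilizer $K_h$, and we call $h$ its \emph{height}. It is joined to $u(v)=x+K_{h+1}$. The tree $T$ is a $G$-finite model for $E_\calF G$, and $u$ defines a simplicial $G$-map $T\to T$.

Let $X$ be the mapping telescope of $T\xrightarrow{u}T\xrightarrow{u}\cdots$, which is again a model. Its vertices are the pairs $(v,t)$ with $t\in\N$, and we call $t$ the \emph{level}. Its edges join $(v,t)$ to $(u(v),t)$ and to $(u(v),t+1)$. So the height changes by one along every edge, and the level does not decrease in the direction in which the height increases.

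Suppose that collapsing the members $C$ of a set as in the statement gives a model $Y$. By adding single vertices, we may assume that the members cover $X^{(0)}$. Let $H\in\calF$. Apart from isolated vertices, $Y^H$ is obtained from $X^H$ by collapsing the non-empty sets $C^H$. We therefore have an exact sequence
\[ 0=H_1(Y^H)\to\bigoplus_C\tilde H_0(C^H)\to\tilde H_0(X^H)=0, \]
so each $C^H$ is empty or connected.

Fix $C$. Its setwise stabilizer lies in $\calF$ and contains the stabilizers of its vertices. Hence these vertices have a maximal height $h_0$. The connected complex $C^{K_{h_0}}$ has no edges, so it is a single vertex $z$. A vertex of $C$ of height $h<h_0$ is connected to $z$ in $C^{K_h}$, where all heights are at least $h$. It is thus adjacent in $C$ to a vertex of height $h+1$. By induction, every vertex of $C$ is joined to $z$ by a path of increasing height, so its level is at most that of $z$.

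The level is therefore bounded on each $C$. It is $G$-invariant and unbounded on $X$, so $Y$ has infinitely many orbits of vertices.
\end{proof}

\subsection{Abels's groups}

Let $p$ now be an odd prime. Let $\Gamma$ be one of Witzel's generalizations of Abels's groups, denoted $\Gamma_{m,n}$ in \cite{MS20}, where $0<m\leq n$. We need two facts from \cite[\S1]{Wi13}. First, $\Gamma$ is a group of upper triangular matrices in $\GL_{n+1}(\Z[1/p])$ that contains all the unipotent ones. Second, the diagonal entries of its elements satisfy $\prod_i d_i^{z_i}=1$ for a fixed non-zero integer vector with $z_1\geq\dots\geq z_{n+1}$ and $\sum_i z_i=0$, namely a multiple of the vector called $v$ there.

Let $\calG$ be the family generated by the stabilizers of the action of $\Gamma$ on the extended Bruhat--Tits building of $\GL_{n+1}(\Q_p)$. Question~5.2 of \cite{MS20} asks whether, for every subfamily $\calF\subseteq\calG$, there is $r>0$ such that $\Gamma$ is of type $\ff{r-1}$ but not of type $\ff{r}$. This fails for $\calF=\calG$.

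\begin{proposition}
The group $\Gamma$ is not of type $\calG$-$\f{0}$.
\end{proposition}

\begin{proof}
Let $u_j\in\Gamma$ be the unipotent matrix with entries $p^{-j}$ on the superdiagonal and zeros above it. It is conjugate in $\GL_{n+1}(\Q_p)$ to $u_0\in\GL_{n+1}(\Z_p)$. So it fixes a point of the building, and $\langle u_j\rangle\in\calG$.

Conjugation by an element of $\Gamma$ with diagonal $(d_i)$ multiplies the $(i,i+1)$ entry of $u_j$ by $d_i/d_{i+1}$. The partial sums $s_i=z_1+\dots+z_i$ are positive for $1\leq i\leq n$, and
\[ \prod_{i=1}^n(d_i/d_{i+1})^{s_i}=\prod_{i=1}^{n+1}d_i^{z_i}=1. \]
Hence $|d_i/d_{i+1}|_p\geq1$ for some $i$. So every $\Gamma$-conjugate of $u_j$ has an entry of $p$-adic absolute value at least $p^j$.

Point stabilizers of the extended building are compact in $\GL_{n+1}(\Q_p)$. Thus the matrices in any finitely many members of $\calG$ have bounded entries, and they include no conjugate of $u_j$ when $j$ is large. It follows that $\calG$ is not finitely generated.
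\end{proof}

\end{document}
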